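\documentclass[11pt]{article}
\usepackage[a4paper,width=160mm,height=250mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand\N{\mathbb{N}}
\newcommand\bbR{\mathbb{R}}
\newcommand\D{\mathcal{D}}
\newcommand\cU{\mathcal{U}}
\newcommand\cV{\mathcal{V}}
\newcommand\cW{\mathcal{W}}
\newcommand\cO{\mathcal{O}}
\newcommand\out{\mathsf{out}}
\newcommand\esc{\mathsf{esc}}
\newcommand\hull{\mathsf{hull}}

\begin{document}

\title{Enrichment from topology: which spaces carry a partial metric?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}{\small
{\bf Abstract.} A partial metric induces a quasi-uniformity and a topology, and it is a problem of Matthews and K\"unzi to characterise the structures that arise in this way. When partial metrics are read as categories enriched in a quantaloid of diagonals, self-distances become types, and composition depends affinely on these types. We use this to give necessary and sufficient conditions, for all countably based quasi-uniformities and for all topologies, in terms of reorientations of finite graphs. It follows that a countably based quasi-uniformity comes from a bounded partial metric as soon as all its countable subspaces do. Our criterion asks for the existence of an infinite sequence of entourages, and we prove that a quantifier of this strength is unavoidable: among the subspaces of one explicit countable quasi-metric space, those whose quasi-uniformity comes from a partial metric form a complete analytic set. Hence K\"unzi's problem has no answer by conditions on finitely many points and basic entourages at a time, nor by countably many forbidden subspaces.
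}\end{quote}

\section{Introduction}

In the sense of Matthews \cite{mat94}, a partial metric on a set $X$ is a function $p\colon X\times X\to[0,\infty]$ subject to:

[P1] $p(x,x)\leq p(x,y)$ and $p(x,x)<\infty$,

[P2] $p(x,z)\leq p(x,y)-p(y,y)+p(y,z)$,

[P3] $p(x,y)=p(y,x)$,

[P4] $p(x,y)<\infty$,

[P5] $p(x,x)=p(x,y)=p(y,y)$ only if $x=y$.\\
The function $d(x,y)=p(x,y)-p(x,x)$ is then a non-symmetric distance. The relations $\{d<\varepsilon\}$ generate a quasi-uniformity on $X$, and the balls $\{y\mid d(x,y)<\varepsilon\}$ generate a $T_0$ topology. Two questions have accompanied the notion from the start:

[Q1] Which quasi-uniformities with a countable base are induced by a partial metric?

[Q2] Which topologies are induced by a partial metric?\\
They are Problems 7 and 8 in K\"unzi's survey \cite{kun95}, and the second goes back to Matthews. To our knowledge both have so far been answered for special classes of spaces only.

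Lawvere \cite{law73} described metric spaces as enriched categories. The corresponding description of partial metrics is due to H\"ohle and Kubiak \cite{hk11} and Stubbe \cite{stu14}, and it was developed by Hofmann and Stubbe \cite{hs18}. Its point is that $p(x,x)$ is the {\em type} of $x$, that is, an object of the base of enrichment, while $p(x,y)$ is an arrow (a ``diagonal'') between two types. Hofmann and Stubbe go from such an enrichment to a topology\footnote{Their categorical topology is that of the symmetrisation of $d$. It is always (pseudo)metrisable, and in general strictly finer than the topology in [Q2].}. Here we use their point of view to travel in the other direction. Once the types are chosen, every symmetric matrix of diagonals generates a free partial metric, and every composite of diagonals is an affine function of the types. The search for a partial metric thereby becomes a convex problem in the types alone.

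The paper is organised as follows. Section \ref{A} fixes terminology and describes the free construction. In Section \ref{B} we solve the convex problem: its only obstructions are short finite graphs in which many long walks appear after reversing some arcs, without much change in the out-degrees. Section \ref{C} derives from this our answers to [Q1] and [Q2] (Theorems \ref{unif} and \ref{top}). The criteria ask that certain relations be ``controlled'' by an infinite sequence of entourages, or of neighbourhood assignments. One would naturally hope for something simpler, of the familiar form ``for every entourage there is an entourage such that \dots'', and for transitive quasi-uniformities and bounded partial metrics we do give such a condition. In Section \ref{E} we prove that in general none exists. To each non-empty compact $K\subseteq[0,1]$ we attach a countable quasi-metric space whose quasi-uniformity comes from a partial metric exactly when $K$ is uncountable. The property in [Q1] is therefore complete analytic (Theorem \ref{complete}). This impossibility theorem concerns [Q1] only. For [Q2], our answer is a metrisation theorem in the style of Frink \cite{fri37} rather than a condition on bases, and we show that the simple condition just mentioned does not suffice there either.

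Let us say what was known. K\"unzi and Vajner \cite{kv94} answered [Q2] for Alexandrov spaces. They also showed that a $\sigma$-disjoint base is sufficient, that quasi-developability is necessary, that the Pixley--Roy space of the reals has no partial metric, and that total boundedness is sufficient in [Q1]. Schellekens \cite{sch04} treated [Q1] for quasi-uniform semilattices and invariant distances, and [Q2] was studied for domains by Schellekens \cite{sch03} and answered for continuous posets by Waszkiewicz \cite{was06}. For related work on weights see \cite{vit99,kr12,cgz23}. Our duality argument is modelled on Kelley's characterisation of the Boolean algebras that carry a strictly positive measure \cite{kel59}. In Section \ref{E} we borrow F\o lner's averaging over large boxes, the Corson--Klee observation that uniform continuity gives Lipschitz estimates at large scale, and a theorem of Hurewicz.

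\section{Preliminaries, exemplified by intervals}\label{A}

\subsection{Entourages, neighbornets, weights}

A {\em quasi-uniformity} on $X$ is a filter $\cU$ of reflexive relations, called {\em entourages}, such that each $U\in\cU$ contains $V\circ V$ for some $V\in\cU$. A {\em neighbornet} of a topological space is a relation $V$ such that $V(x)=\{y\mid(x,y)\in V\}$ is a neighbourhood of $x$ for every $x$. Our reference for these notions is \cite{fl82}.

By a {\em quasi-metric} we mean a function $d\colon X\times X\to[0,\infty[$ that vanishes on the diagonal and satisfies the triangle inequality. It is {\em extended} if the value $\infty$ is allowed. A {\em weight} for $d$ is a function $w\colon X\to\bbR$ such that
\begin{equation}\label{weight}
d(x,y)+w(x)=d(y,x)+w(y)\quad\mbox{for all }x,y\in X.
\end{equation}

Axiom [P5] holds precisely when the induced topology is $T_0$. We therefore drop it, and all our results specialise to Matthews' definition on adding ``$T_0$''. So a {\em partial metric} satisfies [P1]--[P4], and an {\em extended partial metric} satisfies [P1]--[P3]. The formulas
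$$w(x)=p(x,x),\qquad d(x,y)=p(x,y)-p(x,x)$$
identify (extended) partial metrics with (extended) quasi-metrics equipped with a non-negative weight \cite{mat94}. We always write $d$ and $w$ for the data belonging to $p$, and likewise $d_n$ and $w_n$ for $p_n$.

\begin{example}\label{intervals}
Let $\mu$ be a finite Borel measure on $[0,1]$. For non-empty closed intervals $I,J\subseteq[0,1]$, write $\hull(I,J)$ for the least interval containing both, and put $p_\mu(I,J)=\mu(\hull(I,J))$. This is a partial metric, because $\hull(I,J)$ and $\hull(J,J')$ both contain $J$ and together cover $\hull(I,J')$. Its weight is $\mu$, and its quasi-metric
$$d_\mu(I,J)=\mu(\hull(I,J)\setminus I)$$
is the measure of a disjoint union of at most two intervals. On intervals of measure zero, $d_\mu$ is symmetric. We write $\lambda$ for Lebesgue measure and $|I|=\lambda(I)$.
\end{example}

\subsection{Diagonals and free partial metrics}

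We need the part of the quantaloid of diagonals $\D[0,\infty]$ whose objects are finite \cite{hs18}. An object is a number $a\in[0,\infty[$, and an arrow from $a$ to $b$ is a number $f\in[0,\infty]$ with $f\geq\max(a,b)$. The identity on $a$ is $a$, the composite of $f\colon a\to b$ and $g\colon b\to c$ is $f-b+g$, and joins of arrows are numerical infima. An extended partial metric is a symmetric category enriched in this quantaloid, with $w$ as its type function, and the passage from $p$ to $d$ is a change of base. The free category on a matrix of arrows is the join of all composites, which here reads as follows.

\begin{lemma}\label{free}
Let $w\colon X\to[0,\infty[$, and let $g\colon X\times X\to[0,\infty]$ be symmetric with $g(x,y)\geq\max(w(x),w(y))$. Then there is an extended partial metric with weight $w$ and with
\begin{equation}\label{freeformula}
d(x,y)=\inf\Big\{\sum_{i<n}\big(g(x_i,x_{i+1})-w(x_i)\big)\ \Big|\ n\geq0,\ x=x_0,x_1,\dots,x_n=y\Big\}.
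\end{equation}
\end{lemma}
\begin{proof}
All summands are non-negative and sequences can be concatenated, so $d$ is an extended quasi-metric. For $n\geq1$, adding $w(x_0)$ to the sum gives the composite
$$g(x_0,x_1)-w(x_1)+g(x_1,x_2)-\dots-w(x_{n-1})+g(x_{n-1},x_n),$$
which does not change when the sequence is reversed. This proves \eqref{weight}.
\end{proof}

\subsection{Sums and truncations}

A series $\sum_n\alpha_np_n$ of extended partial metrics, with $\alpha_n>0$, is an extended partial metric as long as its self-distances are finite. We also need two ways of making distances smaller.

\begin{lemma}\label{trunc}
Let $p$ be an extended partial metric.
\begin{enumerate}
\item There is a partial metric $p'$ with the same weight $w$ and with $d'(x,y)=\min(d(x,y),1+w(y))$. It induces the same quasi-uniformity as $p$, and it is bounded if $w$ is.
\item There is a partial metric $p''\leq1$ which induces the same topology as $p$.
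\end{enumerate}
\end{lemma}
\begin{proof}
(1) The function $p'(x,y)=\min(p(x,y),1+w(x)+w(y))$ is symmetric. We check that $d'(x,z)\leq d'(x,y)+d'(y,z)$. This is clear if $d'(y,z)=1+w(z)$, and also if both terms on the right are values of $d$. In the remaining case the right hand side is $1+w(y)+d(y,z)=1+p(y,z)\geq1+w(z)$. Finally, $\{d'<\varepsilon\}=\{d<\varepsilon\}$ for $\varepsilon\leq1$.

(2) Each $\min(p,j)$ is a partial metric: [P2] follows from [P1] and [P3] if $p(x,y)\geq j$ or $p(y,z)\geq j$, and from [P2] for $p$ otherwise. Put $p''=\sum_{j\geq1}2^{-j-1}\min(p,j)$. Then $p''\leq1$ and $d''\leq d$, while $d''(x,y)\geq2^{-j-1}\min(d(x,y),1)$ for any $j\geq w(x)+1$.
\end{proof}

\section{Partial metrics from graphs}\label{B}

\subsection{Reorientations}

A {\em graph} $G$ on $X$ is a finite family of ordered pairs of points, called {\em arcs}; repetitions are allowed. We write $\out_G(x)$ for the number of arcs starting at $x$. For $c\colon X\times X\to[0,\infty]$ we write $c(G)$ for the sum of the values of $c$ on the arcs of $G$. A {\em reorientation} of $G$ is a graph $H$ obtained by reversing some of its arcs.

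\begin{definition}
Let $H$ be a reorientation of $G$. Its {\bf imbalance} with respect to a function $b\colon X\to[0,\infty[$ is
$$[G:H]_b=\sum_{x\in X}b(x)\max\big(\out_G(x)-\out_H(x),\,0\big).$$
For a reflexive relation $U$, a directed walk from $x$ to $y$ {\bf escapes} $U$ if $(x,y)\notin U$. We write $\esc_U(H)$ for the largest number of walks escaping $U$ that can be formed in $H$, each arc being used at most once altogether.
\end{definition}

For the constant function $b=1$ we simply write $[G:H]$. Reversing a directed cycle gives $[G:H]=0$, and reversing a directed walk of any length gives $[G:H]\leq1$.

Reorientations are relevant because a partial metric does not see them: $p(G)=p(H)$. After the change of base this becomes
\begin{equation}\label{reorient}
d(H)=d(G)+\sum_{x\in X}w(x)\big(\out_G(x)-\out_H(x)\big).
\end{equation}

\subsection{Finding the types}

The identity \eqref{reorient} turns out to be the only restriction on partial metrics.

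\begin{proposition}\label{dual}
Let $c\colon X\times X\to[0,\infty]$ and $b\colon X\to[0,\infty[$ be arbitrary functions, $U$ a reflexive relation and $\kappa>0$. The following are equivalent:
\begin{enumerate}
\item there is an extended partial metric with $d\leq c$, $w\leq b$, and $d(x,y)\geq\kappa$ for all $(x,y)\notin U$;
\item $\kappa\cdot\esc_U(H)\leq c(G)+[G:H]_b$ for every graph $G$ and every reorientation $H$ of $G$.
\end{enumerate}
\end{proposition}
\begin{proof}
$(1\Rightarrow2)$ The triangle inequality gives $\kappa\cdot\esc_U(H)\leq d(H)$, and \eqref{reorient} gives $d(H)\leq c(G)+[G:H]_b$.

$(2\Rightarrow1)$ We look for the type function in the compact convex set $\Omega=\prod_{x\in X}[0,b(x)]$. Consider all triples $T=(G,H,m)$ in which $c(G)<\infty$, $H$ is a reorientation of $G$, and $m$ is an integer with $0\leq m\leq\esc_U(H)$. Each determines a continuous affine function on $\Omega$,
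$$f_T(w)=c(G)+\sum_{x\in X}w(x)\big(\out_G(x)-\out_H(x)\big)-\kappa m.$$
Its maximum is $c(G)+[G:H]_b-\kappa m$, which is non-negative by (2). These functions are closed under addition, as one sees by juxtaposing families of arcs.

We claim that some $w\in\Omega$ makes all $f_T$ non-negative. If not, by compactness this already fails for finitely many of them, say $f_1,\dots,f_r$. The image of $\Omega$ under $(f_1,\dots,f_r)$ is then a compact convex set disjoint from $[0,\infty[^r$. Separating these two sets strictly gives $\alpha_1,\dots,\alpha_r\geq0$ such that $\sum_i\alpha_if_i$ has a negative maximum on $\Omega$. As the $f_i$ are bounded, we may perturb the $\alpha_i$ to positive rationals, and then scale them to integers. But now $\sum_i\alpha_if_i$ is itself some $f_T$, a contradiction.

Fix such a $w$, and put
$$g(x,y)=\min\big(c(x,y)+w(x),\ c(y,x)+w(y)\big).$$
If $c(x,y)<\infty$, the triple consisting of the single arc $(x,y)$, its reversal and $m=0$ shows that $c(x,y)+w(x)\geq w(y)$. Hence $g(x,y)\geq\max(w(x),w(y))$ for all $x,y$: the symmetric matrix $g$ consists of diagonals. Let $p$ be the extended partial metric of Lemma \ref{free}. Then $w\leq b$ and $d(x,y)\leq g(x,y)-w(x)\leq c(x,y)$.

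Finally let $(x,y)\notin U$, and consider a finite sum as in \eqref{freeformula}. Its $i$-th term is either
$$c(x_i,x_{i+1})\qquad\mbox{or}\qquad c(x_{i+1},x_i)+w(x_{i+1})-w(x_i).$$
Let $H$ consist of the arcs $(x_i,x_{i+1})$, and obtain $G$ by reversing those whose term is not of the first kind. The sum is then $f_{(G,H,1)}(w)+\kappa\geq\kappa$. So $d(x,y)\geq\kappa$.
\end{proof}

\section{Partial metrics from entourages and neighbourhoods}\label{C}

\subsection{Quasi-uniformities \dots}

A sequence $\cV=(V_n)_{n\in\N}$ of reflexive relations gives each pair of points a cost,
$$c_\cV(x,y)=\inf\{2^{-n}\mid(x,y)\in V_n\},$$
where $\inf\emptyset=\infty$. No condition such as $V_{n+1}\circ V_{n+1}\subseteq V_n$ is required.

\begin{definition}\label{control}
Let $b\colon X\to\N$. We say that $(\cV,b)$ {\bf controls} a reflexive relation $U$ if there is an integer $N\geq1$ such that
\begin{equation}\label{ctrl}
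\esc_U(H)\leq N\big(c_\cV(G)+[G:H]_b\big)
\end{equation}
for every graph $G$ and every reorientation $H$ of $G$. When $b=1$ we say that $\cV$ controls $U$.
\end{definition}

Here is the answer to [Q1].

\begin{theorem}\label{unif}
Let $\cU$ be a quasi-uniformity on $X$ with a countable base.
\begin{enumerate}
\item $\cU$ is induced by a partial metric if and only if there are a sequence $\cV$ of entourages and a function $b\colon X\to\N$ such that $(\cV,b)$ controls every entourage.
\item $\cU$ is induced by a bounded partial metric if and only if every entourage is controlled by some sequence of entourages.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose that $p$ induces $\cU$. Put $V_n=\{d\leq2^{-n}\}$, so that $d\leq c_\cV$, and choose $b\geq w$. If $p$ is bounded we rescale it first, so that $b=1$ will do. Every entourage contains $\{d<1/N\}$ for some $N$, and Proposition \ref{dual} gives \eqref{ctrl}.

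For the converses let $(U_n)_{n\in\N}$ be a base. In case (1), Proposition \ref{dual} provides extended partial metrics $p_n$ and integers $N_n\geq1$ with $d_n\leq c_\cV$, $w_n\leq b$, and $d_n\geq1/N_n$ outside $U_n$. The sum $p=\sum_n2^{-n-1}p_n$ has weight at most $b$, so it is an extended partial metric. It satisfies
$$V_j\subseteq\{d\leq2^{-j}\}\qquad\mbox{and}\qquad\{d<2^{-n-1}/N_n\}\subseteq U_n,$$
so it induces $\cU$. Lemma \ref{trunc}(1) removes its infinite values.

In case (2) let $\cV_n$ be a sequence of entourages controlling $U_n$. Proposition \ref{dual} followed by Lemma \ref{trunc}(1) provides partial metrics $p_n$ with
\begin{equation}\label{pn}
w_n\leq1,\qquad d_n\leq\min(c_{\cV_n},2),\qquad d_n\geq1/N_n\mbox{ outside }U_n.
\end{equation}
The sum $p=\sum_n2^{-n-1}p_n$ is bounded, and again $\{d<2^{-n-1}/N_n\}\subseteq U_n$. Each $\{d_n<\varepsilon\}$ is an entourage and the series converges uniformly, so each $\{d<\varepsilon\}$ is an entourage.
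\end{proof}

Making the $V_n$ smaller increases $c_\cV$ and so preserves control. We may thus pick the $V_n$ from any given countable base. In the bounded case the only unknown left is then a sequence of integers, however large $X$ is, and this has the following consequence.

\begin{corollary}\label{reflect}
A quasi-uniformity with a countable base is induced by a bounded partial metric if and only if this holds for each of its countable subspaces.
\end{corollary}
\begin{proof}
Only sufficiency needs proof. Fix a base $(B_i)_{i\in\N}$. For a finite tuple of distinct points and an integer $l$, record which pairs of entries belong to which of $B_0,\dots,B_l$. There are countably many possible records, so there is a countable $A\subseteq X$ in which every record occurring in $X$ occurs too.

Let $U$ be a member of the base. By Theorem \ref{unif} there are $N$ and a sequence $\cV=(B_{i_n})_n$ such that \eqref{ctrl} holds, with $b=1$, for all graphs on $A$. Suppose that it fails for some $G$ and $H$ on $X$. Failure is a strict inequality, so it follows from finitely many statements of the forms $(x,y)\in B_{i_n}$ and $(x,y)\notin U$ about the vertices of $G$. We can therefore copy $G$ and $H$ into $A$, a contradiction. So $\cV$ controls $U$ on $X$, hence also every larger relation, and Theorem \ref{unif} applies.
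\end{proof}

\subsection{\dots\ and topologies}

The same notion of control answers [Q2], and here the function $b$ is not needed.

\begin{theorem}\label{top}
A topology on $X$ is induced by a partial metric if and only if there are neighbornets $U_0,U_1,\dots$ such that $(U_n(x))_n$ is a neighbourhood base at every point $x$, and every $U_n$ is controlled by some sequence of neighbornets.
\end{theorem}
\begin{proof}
If $p$ induces the topology, we may assume that $p\leq1$ by Lemma \ref{trunc}(2). By Proposition \ref{dual}, the sequence of neighbornets $U_n=\{d\leq2^{-n}\}$ controls each of its own members.

Conversely, let $\cV_n$ be a sequence of neighbornets controlling $U_n$. Choose $p_n$ as in \eqref{pn} and put $p=\sum_n2^{-n-1}p_n$. Each $\{d_n<\varepsilon\}$ is a neighbornet, and by uniform convergence so is each $\{d<\varepsilon\}$. As $\{d<2^{-n-1}/N_n\}\subseteq U_n$, the $d$-balls around $x$ form a neighbourhood base at $x$.
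\end{proof}

To see the criterion at work, we recover a negative result of \cite{kv94}.

\begin{example}
The Pixley--Roy space consists of the non-empty finite sets $F\subseteq\bbR$. A basic neighbourhood $[F,r]$ consists of the $F'\supseteq F$ all of whose points are within distance $r$ of $F$. Suppose that $(U_n)_n$ is as in Theorem \ref{top}. There are an $n$ and an uncountable $S\subseteq\bbR$ such that, for $a\in S$, all members of $U_n(\{a\})$ contain $a$. Let $\cV$ control $U_n$ with constant $N$, put $L=2N+1$, and fix $l$ with $2L\cdot2^{-l}\leq1$. Shrinking $S$, we may assume for some $r>0$ that $[\{a\},r]\subseteq V_l(\{a\})$ for all $a\in S$, that $S$ has diameter less than $r$, and that $S$ has no isolated points.

Choose distinct $a_0,\dots,a_L\in S$ successively so close to $a_0$ that the sets $F_j=\{a_0,\dots,a_j\}$ satisfy $(F_{j-1},F_j)\in V_l$. Let $G$ have the arcs $(\{a_j\},F_j)$ and $(F_{j-1},F_j)$ for $1\leq j\leq L$, and let $H$ reverse those of the second kind. Then $c_\cV(G)\leq1$ and $[G:H]=1$. But the $L$ walks $\{a_j\}\to F_j\to F_{j-1}$ escape $U_n$, which contradicts \eqref{ctrl}.
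\end{example}

\subsection{When chains suffice}

A {\em $V$-chain} of length $L$ is a sequence $x_0,\dots,x_L$ with $(x_i,x_{i+1})\in V$ for all $i<L$. Call it {\em $U$-irreversible} if $(x_{i+1},x_i)\notin U$ for all $i<L$.

\begin{definition}
A quasi-uniformity satisfies the {\bf chain condition} if for every entourage $U$ there are an entourage $V$ and an integer $L$ such that no $V$-chain of length $L$ is $U$-irreversible.
\end{definition}

\begin{lemma}\label{preorders}
Let $V\subseteq U$ be reflexive and transitive relations such that no $V$-chain of length $L$ is $U$-irreversible. Then the constant sequence $(V,V,\dots)$ controls $U$.
\end{lemma}
\begin{proof}
Let $h(x)<L$ be the greatest length of a $U$-irreversible $V$-chain starting at $x$. If $(x,y)\in V$ then $h(x)\geq h(y)$, because by transitivity the first point $y$ of such a chain can be replaced by $x$. If moreover $(y,x)\notin U$ then $h(x)\geq h(y)+1$.

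We need only consider graphs $G$ of finite cost, whose arcs all lie in $V$. A walk in $H$ that escapes the transitive relation $U$ has an arc outside $U$, which must be a reversed arc of $G$. Summing over the arcs $(x,y)$ of $G$ that are reversed in $H$, we get
$$\esc_U(H)\leq\sum\big(h(x)-h(y)\big)=\sum_{x\in X}h(x)\big(\out_G(x)-\out_H(x)\big)\leq L\,[G:H],$$
as required.
\end{proof}

\begin{proposition}\label{chain}
The quasi-uniformity of a bounded partial metric satisfies the chain condition. Conversely, a quasi-uniformity that has a countable base of transitive entourages and satisfies the chain condition is induced by a bounded partial metric.
\end{proposition}
\begin{proof}
Let $\cV$ control $U$ with constant $N$. Put $L=2N+1$ and choose $n$ with $L2^{-n}\leq1$. If $G$ were a $U$-irreversible $V_n$-chain of length $L$ and $H$ its reversal, \eqref{ctrl} would give $L\leq2N$. The converse follows from Lemma \ref{preorders} and Theorem \ref{unif}(2).
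\end{proof}

\begin{example}
For a disjoint family $\cO$ of open sets, let $U(x)$ be the member of $\cO$ containing $x$, or $X$ if there is none. Then $U$ is a transitive neighbornet. An irreversible step leads from outside $\bigcup\cO$ into $\bigcup\cO$, so Lemma \ref{preorders} applies with $V=U$ and $L=2$. Theorem \ref{top} thus contains the result of \cite{kv94} that a space with a $\sigma$-disjoint base carries a partial metric.
\end{example}

\begin{example}
A submeasure $\nu$ on a Boolean algebra defines the quasi-metric $q(a,b)=\nu(b\setminus a)$. Suppose that its quasi-uniformity is induced by a partial metric. From $q(1,a)=0$ we get $w(a)\leq w(1)$, so by Lemma \ref{trunc}(1) and Proposition \ref{chain} the chain condition holds. Applied to decreasing chains, it says that $\nu$ is uniformly exhaustive: for each $\varepsilon>0$ there is a bound on the number of disjoint elements with $\nu\geq\varepsilon$. By the Kalton--Roberts theorem \cite{kr83}, such a $\nu$ is equivalent, in the $\varepsilon$--$\delta$ sense, to a finitely additive measure $\mu$. Conversely, for such a $\mu$ the partial metric $\mu(a\cup b)$ induces the quasi-uniformity of $q$. So for submeasures, [Q1] is the question of equivalence to a measure that underlies Maharam's problem \cite{tal08}.
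\end{example}

\section{Partial metrics from compact sets}\label{E}

We now show that the sequence $\cV$ cannot be eliminated from Theorem \ref{unif}, whether in favour of the chain condition or of any other Borel condition.

\subsection{Words of intervals}

A {\em letter} is an interval $[a,b]\subseteq[0,1]$ with rational endpoints $a\leq b$. Its interior is $]a,b[$, and we write $a$ for the letter $[a,a]$. For an integer $k\geq1$ and a non-empty word $x=(x_1,\dots,x_n)$ put $s_k(x)=\frac1k\sum_i|x_i|$. Let $Y$ be the countable set of all triples
$$(k,t,x)\qquad\mbox{with }t\in\N\mbox{ and }t\leq s_k(x)\leq t+2.$$
The triples with given $k$, $t$ and $n$ form a {\em block of rank $k$}. Inside a block we omit $k$ and $t$ from the notation and define, using Example \ref{intervals},
$$e(x,y)=\frac1k\sum_id_\lambda(x_i,y_i),\qquad m(x,y)=\max_id_\lambda(x_i,y_i),\qquad q(x,y)=\min\big(e(x,y)+m(x,y),\,1\big).$$
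Between different blocks we put $q=1$. Then $q$ is a $T_0$ quasi-metric on $Y$. Within a block,
\begin{equation}\label{em}
e(x,y)+s_k(x)=e(y,x)+s_k(y)\qquad\mbox{and}\qquad m\leq ke.
\end{equation}

For a non-empty compact set $K\subseteq[0,1]$, let
$$K_k=\{(j+z)/k\mid j=0,\dots,k-1,\ z\in K\}$$
consist of $k$ reduced copies of $K$ placed side by side. The space we attach to $K$ is the subspace
$$Y_K=\{(k,t,x)\in Y\mid\mbox{the interior of every letter of $x$ is disjoint from }K_k\}.$$

\begin{lemma}\label{Ychain}
Every $(Y_K,q)$ satisfies the chain condition.
\end{lemma}
\begin{proof}
As $K_k$ meets each interval $[\frac jk,\frac{j+1}k]$, the letters used in rank $k$ have length at most $2/k$. For such letters $d_\lambda(J,I)\leq d_\lambda(I,J)+2/k$. With \eqref{em} we find, within a block,
$$m(y,x)\leq\min\big(ke(y,x),\ m(x,y)+2/k\big)\leq m(x,y)+\sqrt{2e(y,x)}.$$
A chain $x^0,\dots,x^L$ with $q(x^i,x^{i+1})<1/L$ stays in one block, and \eqref{em} gives $\sum_ie(x^{i+1},x^i)\leq1+2$. For some $i$ we thus have $e(x^{i+1},x^i)\leq3/L$, and then $q(x^{i+1},x^i)\leq4/L+\sqrt{6/L}$. This bound tends to $0$ as $L$ grows.
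\end{proof}

\subsection{Uncountable compact sets \dots}

The term $e$ has a weight, so the difficulty lies in the maximum $m$. We can make that term symmetric by changing the measure, provided that $K$ is large enough to carry one without atoms.

\begin{proposition}\label{yes}
If $K$ is uncountable, then the quasi-uniformity of $(Y_K,q)$ is induced by a bounded partial metric.
\end{proposition}
\begin{proof}
The set $K$ contains a Cantor set, so it carries an atomless probability measure. Let $\mu_k$ be the average of the $k$ reduced copies of that measure. It is atomless, is concentrated on $K_k$, and gives mass $1/k$ to each $[\frac jk,\frac{j+1}k]$. Hence $\mu_k(I)$ and $|I|$ differ by at most $2/k$ for every interval $I$. It follows that
$$\omega(r)=\sup\{\mu_k(I)\mid k\geq1,\ |I|\leq r\}$$
tends to $0$ with $r$: the estimate takes care of large $k$, and the finitely many remaining $\mu_k$ have uniformly continuous distribution functions. By Example \ref{intervals},
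\begin{equation}\label{compare}
d_{\mu_k}(I,J)\leq2\omega(d_\lambda(I,J))\qquad\mbox{and}\qquad d_\lambda(I,J)\leq d_{\mu_k}(I,J)+4/k.
\end{equation}

All letters used by $Y_K$ in rank $k$ have $\mu_k$-measure zero. Therefore
$$\rho(x,y)=\max_id_{\mu_k}(x_i,y_i)$$
is a {\em symmetric} quasi-metric on the part of $Y_K$ in any block of rank $k$. Put $d=e+\rho$ within blocks and $d=\infty$ between them. By \eqref{em} this extended quasi-metric has the weight $w(k,t,x)=s_k(x)-t$, with values in $[0,2]$. By \eqref{em} and \eqref{compare} we have, within every block,
$$\rho\leq2\omega(m)\qquad\mbox{and}\qquad m\leq\min(ke,\ \rho+4/k)\leq\rho+2\sqrt e.$$
So $d\leq q+2\omega(q)$ wherever $q<1$, and $q\leq d+2\sqrt d$ everywhere. Thus $d$ and $q$ induce the same quasi-uniformity, and Lemma \ref{trunc}(1) finishes the proof.
\end{proof}

\subsection{\dots\ and countable ones}

Fix $K$, a rank $k$ and rationals $0=a_0<a_1<\dots<a_r=1$. Put $v_j=[a_{j-1},a_j]$, and call the index $j$ {\em free} if the interior of $v_j$ is disjoint from $K_k$. Let $F$ be the finite alphabet consisting of $a_0,\dots,a_r$ and the $v_j$ with $j$ free. The {\em content} of a word over $F$ is the vector $h\in\N^F$ that counts its letters. We write $1_u$ for the content of the single letter $u$, and
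$$t(h)=\Big\lfloor\frac1k\sum_{u\in F}h(u)|u|\Big\rfloor.$$

A {\em line} $\ell$ of content $h$ is a (possibly empty) word of content $h$ into which one blank has been inserted. Filling the blank with $u\in F$ gives a word $x$, and we write $\ell(u)$ for the point $(k,t(h),x)$ of $Y_K$. These points lie in one block, and
\begin{equation}\label{line}
q(\ell(0),\ell(1))=1,\qquad q(\ell(a_{j-1}),\ell(a_j))\leq2|v_j|.
\end{equation}
For a function $w\colon Y_K\to\bbR$ and a free index $j$ we put
$$\Delta_j(\ell)=w(\ell(v_j))-w(\ell(a_{j-1})).$$
The $q$-distances from $\ell(v_j)$ to $\ell(a_{j-1})$ and to $\ell(a_j)$ are both zero. So if $w$ is a weight for a quasi-metric $d$ that vanishes wherever $q$ does, then
\begin{equation}\label{cross}
d(\ell(a_{j-1}),\ell(a_j))\leq d(\ell(a_{j-1}),\ell(v_j))=\Delta_j(\ell)\qquad\mbox{for free }j.
\end{equation}
In other words, crossing a free interval costs no more than a difference of types. Such differences telescope, and this lets us find a line on which they are small.

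\begin{lemma}\label{average}
Let $w\colon Y_K\to\bbR$, and for each free $j$ let $M_j\geq1$ be an integer. Suppose that $w(y)-w(x)\leq1$ whenever $x,y\in Y_K$ lie in one block of rank $k$ and, for some free $j$, $y$ arises from $x$ by changing at most $M_j$ letters $a_{j-1}$ into $v_j$. Then there is a line $\ell$ with
$$\sum_{j\ \mathrm{free}}\Delta_j(\ell)\leq\frac2k+\sum_{j\ \mathrm{free}}\frac1{M_j}.$$
\end{lemma}
\begin{proof}
Let $D_j(h)$ be the mean of $\Delta_j$ over the lines of content $h$. Let $W_t(g)$ be the mean of $w(k,t,x)$ over the words $x$ of content $g$, whenever these triples belong to $Y_K$. Fix a free $j$, and abbreviate $a=a_{j-1}$, $v=v_j$, $M=M_j$ and $\tau=1_v-1_a$. Each word of content $h+1_u$ is obtained by filling exactly $h(u)+1$ lines of content $h$ with $u$. Hence
$$D_j(h)=W_{t(h)}(h+1_v)-W_{t(h)}(h+1_a).$$

Call $h,h+\tau,\dots,h+(i-1)\tau\in\N^F$ a {\em run} if $i\leq M$ and the function $t(-)$ has a constant value $t$ on these vectors. Since $(h+\tau)+1_a=h+1_v$, the sum of $D_j$ over a run telescopes to
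$$W_t(g+i\tau)-W_t(g),\qquad\mbox{where }g=h+1_a.$$
Take a uniformly random word of content $g$, and change a uniformly random set of $i$ of its letters $a$ into $v$. The law of the result is invariant under permutations of positions, so it is uniform among the words of content $g+i\tau$. By the hypothesis on $w$, the sum of $D_j$ over a run is therefore at most $1$.

Now let $L\geq1$. The box $\{0,\dots,L-1\}^F$ splits into $(2L-1)L^{|F|-2}$ maximal progressions with difference $\tau$. Along a progression with $n$ terms, $t(-)$ is monotone and takes at most $n|v|/k+2$ values. So this progression splits into at most $n/M+n|v|/k+2$ runs. Adding up, the mean of $D_j$ over the box is at most
$$\frac1{M_j}+\frac{|v_j|}k+\frac4L.$$
The box does not depend on $j$. Take $L\geq4rk$, and sum over the free $j$ using $\sum_j|v_j|=1$. Some $h$ in the box then has $\sum_jD_j(h)\leq2/k+\sum_j1/M_j$, and some line of content $h$ is as required.
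\end{proof}

\begin{proposition}\label{no}
If $K$ is countable, then the quasi-uniformity of $(Y_K,q)$ is not induced by any quasi-metric having a weight, even an unbounded weight of arbitrary sign.
\end{proposition}
\begin{proof}
Suppose that it is induced by $d$, with weight $w$. Then
$$\theta(z)=\sup\{d(x,y)\mid x,y\in Y_K,\ q(x,y)\leq z\}$$
tends to $0$ with $z$; in particular $d$ vanishes wherever $q$ does. Choose $\delta>0$ with $\theta(2\delta)\leq1$, and $\varepsilon>0$ such that $q(x,y)=1$ implies $d(x,y)\geq\varepsilon$. Let $k\geq1$ be arbitrary.

We first construct a subdivision. Enumerate $K_k$ as $z_1,z_2,\dots$, and choose open intervals $O_i\ni z_i$ with rational endpoints such that $|O_i|\leq\delta$ and $\theta(2|O_i|)\leq2^{-i}/k$. Take a minimal finite subcover of $K_k$ and list it from left to right. Remove from each member the part covered by its predecessor, take closures and intersect with $[0,1]$. This covers $K_k$ by non-overlapping closed intervals, each inside the closure of its own $O_i$. Cut the rest of $[0,1]$ into rational intervals of length at most $\delta$; these are free. We obtain a subdivision with
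\begin{equation}\label{bad}
|v_j|\leq\delta\mbox{ for all }j\qquad\mbox{and}\qquad\sum_{j\ \mathrm{not\ free}}\theta(2|v_j|)\leq\frac1k.
\end{equation}

For free $j$ put $M_j=\lfloor\delta k/|v_j|\rfloor$. Then $M_j\geq1$ and $1/M_j\leq2|v_j|/(\delta k)$. Suppose that, inside a block of rank $k$, $y$ arises from $x$ by changing at most $M_j$ letters $a_{j-1}$ into $v_j$. Then
$$q(x,y)\leq M_j|v_j|/k+|v_j|\leq2\delta,$$
and so $w(y)-w(x)\leq d(x,y)\leq1$ by \eqref{weight}. Lemma \ref{average} now gives a line $\ell$ with $\sum_{j\ \mathrm{free}}\Delta_j(\ell)\leq2/k+2/(\delta k)$. Combining \eqref{line}, \eqref{cross} and \eqref{bad}, we get
$$\varepsilon\leq d(\ell(0),\ell(1))\leq\sum_{j\ \mathrm{free}}\Delta_j(\ell)+\sum_{j\ \mathrm{not\ free}}\theta(2|v_j|)\leq\frac{3+2/\delta}k.$$
As $\varepsilon$ and $\delta$ do not depend on $k$, this is impossible for large $k$.
\end{proof}

\subsection{Complexity, forbidden subspaces}

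Recall that a subset of a Polish space is {\em analytic} if it is the projection of a Borel subset of a product with another Polish space, and {\em coanalytic} if its complement is analytic. We call an analytic set {\em complete} if every analytic set is a preimage of it under a Borel map. Such a set is not coanalytic, and in particular not Borel. Hurewicz's theorem \cite[Theorem 27.5]{kec95} says that, in the space of non-empty compact subsets of $[0,1]$ with the Hausdorff metric, the uncountable sets form a complete analytic set.

The subsets of $Y$ form a Cantor space $2^Y$. Let $\cW$ be the set of those $A\subseteq Y$ for which the quasi-uniformity of $(A,q)$ is induced by a partial metric. Define $\cW_{\sf bd}$ in the same way with bounded partial metrics, and $\cW_\bbR$ with quasi-metrics having a real weight. Thus $\cW_{\sf bd}\subseteq\cW\subseteq\cW_\bbR$.

\begin{theorem}\label{complete}
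Each of $\cW_{\sf bd}$, $\cW$ and $\cW_\bbR$ is a complete analytic set. Moreover, no coanalytic set lies between $\cW_{\sf bd}$ and $\cW_\bbR$.
\end{theorem}
\begin{proof}
Consider the triples $(A,d,w)\in2^Y\times\bbR^{Y\times Y}\times\bbR^Y$ such that, on $A$, the function $d$ is a quasi-metric with weight $w$ inducing the same quasi-uniformity as $q$. These conditions quantify over points of $Y$ and rational numbers only, as do non-negativity and boundedness. They therefore define Borel sets, whose projections are our three sets.

For a fixed $y\in Y$, the statement $y\in Y_K$ says that $K$ is disjoint from a certain open set, which is a closed condition on $K$. So $K\mapsto Y_K$ is a Borel map. By Propositions \ref{yes} and \ref{no}, the preimage of any set between $\cW_{\sf bd}$ and $\cW_\bbR$ is the set of uncountable $K$. Both assertions now follow from Hurewicz's theorem.
\end{proof}

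\begin{corollary}\label{nocriterion}
Already among countable $T_0$ spaces, the countably based quasi-uniformities induced by a partial metric (or by a bounded one) cannot be characterised
\begin{enumerate}
\item by a condition on a base $(B_n)_n$ that is built from the statements $(x,y)\in B_n$ and $x=y$ by negations, countable conjunctions and disjunctions, and quantifiers over points, not even when preceded by universal quantifiers over sequences of points or over subsets;
\item by a countable list of forbidden subspaces, up to quasi-uniform isomorphism.
\end{enumerate}
\end{corollary}
\begin{proof}
Use the base $B_n=\{q<2^{-n}\}$ on each $A\subseteq Y$. By induction on its structure, a condition as in (1) is Borel in $A$ and in the sequences or subsets that it mentions. After universal quantification over these it defines a coanalytic subset of $2^Y$. In (2), only countable spaces with a countable base can occur as subspaces of $Y$. For each of them the existence of an embedding into $A$ is an analytic condition on $A$, so avoiding countably many of them is coanalytic. Both cases contradict Theorem \ref{complete}.
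\end{proof}

Countable conjunctions and disjunctions include quantifiers over integers and over basic entourages. So (1) covers total boundedness, the chain condition and everything else of that form. By contrast, the criterion in Theorem \ref{unif}(2) quantifies existentially over sequences of basic entourages. On countable spaces, to which it reduces by Corollary \ref{reflect}, it is analytic, and we have shown that this is the least possible complexity.

We finish by showing that the chain condition does not suffice in the topological problem either.

\begin{example}
Take $K=\{0\}$, and let $Z$ be the disjoint union of $Y_K$ and the set of all non-empty subsets $A$ of $Y_K$. Extend $q$ by putting $q(A,A)=0$, $q(A,y)=\inf_{x\in A}q(x,y)$ for $y\in Y_K$, and $q(z,A)=1$ for $z\neq A$. This is a $T_0$ quasi-metric. An irreversible chain with steps of size less than $1$ has all its points, except perhaps the first, in $Y_K$. So $(Z,q)$ satisfies the chain condition by Lemma \ref{Ychain}.

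Nevertheless the {\em topology} of $Z$ is not induced by a partial metric. Suppose that $p$ induces it; by Lemma \ref{trunc}(2) we may assume that $p\leq1$. The distances $d$ and $q$ vanish on the same pairs, since this is determined by the topology. In rank $k$ use the subdivision $a_j=j/k$, for which all indices are free. As $0\leq w\leq1$, Lemma \ref{average} applies with $M_j=k^2$. By \eqref{cross} it gives a line $\ell_k$ with $d(\ell_k(0),\ell_k(1))\leq3/k$. Put $A=\{\ell_k(0)\mid k\geq1\}$. Then $d(A,\ell_k(0))=0$, so the points $\ell_k(1)$ converge to $A$. But $q(A,\ell_k(1))=1$ for all $k$, a contradiction.
\end{example}

\end{document}
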